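\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\e{\eqref}
\def\CC{\mathbf C}
\def\RR{\mathbf R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\hR{\hat{\mathcal R}}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-minimal ideal Lagrangian submanifolds]{Existence and classification of non-minimal\\ ideal Lagrangian submanifolds in complex space forms}
\author{Claude}
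\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dillen, Van der Veken and Vrancken found the optimal upper bound for each $\delta$-invariant of a Lagrangian submanifold of a complex space form $\tilde M^n(4c)$. For $\delta(2,n-2)$ with $n\geq5$, they classified the non-minimal submanifolds which attain the bound identically. We extend this classification to $\delta(m,n-m)$ for all $2\leq m\leq n/2$, and more generally to $\delta(m,r,\ldots,r)$. We also decide, for every $\delta(n_1,\ldots,n_k)$ and every $c$, whether a non-minimal Lagrangian submanifold can attain the bound identically.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian $n$-manifold. For a subspace $L\subseteq T_xM$ with orthonormal basis $\{e_\alpha\}$, write $\tau(L)$ for the sum of the sectional curvatures of the planes $e_\alpha\wedge e_\beta$, $\alpha<\beta$. Let $\mathcal S(n)$ be the set of tuples of integers with $2\leq n_1\leq\cdots\leq n_k\leq n-1$ and $\sum n_j\leq n$. To each of them Chen \cite{c00} attached the invariant
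$$\delta(n_1,\ldots,n_k)(x)=\tau(T_xM)-\inf\{\tau(L_1)+\cdots+\tau(L_k)\},$$
the infimum being taken over mutually orthogonal subspaces with $\dim L_j=n_j$.

It is convenient to add $n-\sum n_j$ entries equal to $1$ to the tuple. This gives a partition $m_1\leq\cdots\leq m_l$ of $n$ with $l\geq2$, which we call the \emph{associated partition}. Throughout the paper,
$$m=m_1,\qquad a_j=\frac1{m_j+2},\qquad \kappa=\sum_{j=2}^lm_ja_j,\qquad s=\text{the number of distinct values among }m_2,\ldots,m_l.$$
In this notation, Theorems 3.1 and 3.2 of Chen, Dillen, Van der Veken and Vrancken \cite{cdvv} become one statement.

\begin{theorem}[\cite{cdvv}]\label{T:1.1}
Every Lagrangian submanifold of a complex space form $\tilde M^n(4c)$ satisfies
\begin{equation}\label{ineq}
\delta(n_1,\ldots,n_k)\leq\frac{n^2\kappa}{2(1+\kappa)}H^2+c\sum_{i<j}m_im_j .
\end{equation}
At a point of equality there are an orthonormal basis $\{e_A\}$ and a partition of the indices into blocks $\Delta_j$ of size $m_j$ with the following properties, where $h^A_{BC}=\<h(e_B,e_C),Je_A\>$ and $t_A=\sum_{B\in\Delta_j}h^A_{BB}$ for $A\in\Delta_j$:
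\begin{itemize}
\item $h^A_{BC}=0$ if $A,B,C$ are distinct and not all in one block;
\item $h^A_{BB}=a_jt_A$ if $B\in\Delta_j$ and $A\notin\Delta_j$;
\item $t_A=0$ if $A\in\Delta_j$ and $m_j>m$.
\end{itemize}
\end{theorem}

The submanifold is called \emph{$\delta(n_1,\ldots,n_k)$-ideal}, or just \emph{ideal}, if \e{ineq} is an equality everywhere. For every tuple, equality can hold at a single point with $H\neq0$ \cite{cdvv}. Non-minimal ideal submanifolds are much rarer. There are none for $\delta(2)$ in $CP^n$ with $n\geq4$ \cite{bo}, nor, more generally, for $\delta(n_1)$ with $n_1\leq n-2$ \cite{cd}. They were classified for $\delta(2)$ in $CP^3$ in \cite{bv}, for $\delta(n-1)$ in \cite{cdv}, for $\delta(2,2)$ with $n=5$ in \cite{cpw}, and for $\delta(r,\ldots,r)$ with $n=kr+1$ in \cite{cvv}. In all these cases $m=1$. The closest earlier work, and the only classification with $m\geq2$ that we know of, is \cite{source}. It treats $\delta(2,n-2)$ for $n\geq5$ and obtains warped products over a curve or a surface, with a minimal submanifold as fibre.

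This paper has two aims. The first is to classify the non-minimal ideal Lagrangian submanifolds whenever the associated partition is $(m,r,\ldots,r)$. This covers every $\delta(m,n-m)$, including the case $\delta(2,2)$, $n=4$, which is excluded in \cite{source}. We show that, in all three ambient spaces, they arise from products of minimal and weighted minimal Lagrangian submanifolds by a construction in the light cone of $\CC^{n+2}_1$ (Theorem \ref{T:6.1}). If $m<r$, this yields warped product formulas like those of \cite{source}: always when $m\leq3$, and under a rank condition when $m\geq4$ (Theorem \ref{T:6.2}).

The second aim is to settle the existence question for all tuples. A non-minimal ideal Lagrangian submanifold of $\tilde M^n(4c)$ exists if and only if
$$s=1,\qquad\text{or}\qquad s<m,\qquad\text{or}\qquad s=m\ \text{ and }\ c<0$$
(Theorem \ref{T:6.3}). For example, non-minimal $\delta(2,2,3)$-ideal Lagrangian submanifolds exist in $CH^7$, but not in $\CC^7$ or $CP^7$.

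Section 2 fixes notation and introduces the light cone model. In Section 3 we write the equality conditions without a basis and solve the Codazzi equation. Section 4 treats $s\geq2$ and Section 5 treats $s=1$. The main theorems are collected in Section 6.

\section{Preliminaries}

\subsection{Basic formulas}
We scale the ambient metric so that $c\in\{0,1,-1\}$, and we identify vectors with one-forms by means of the induced metric $g=\<\,,\>$.

A \emph{cubic form} is a symmetric trilinear form $K$. We write $\<K(X,Y),Z\>=\<K_XY,Z\>=K(X,Y,Z)$, and $\tr K$ is the one-form $X\mapsto\tr K_X$. The \emph{support} of $K$ is the span of the vectors $K(X,Y)$. It is the orthogonal complement of the kernel $\{X:K_X=0\}$, and its dimension is the \emph{rank} of $K$. A sum of cubic forms is \emph{orthogonal} if the supports are mutually orthogonal. For a symmetric bilinear form $P$ and a vector $v$ we put
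$$(P\cdot v)(X,Y,Z)=P(X,Y)\<v,Z\>+P(Y,Z)\<v,X\>+P(Z,X)\<v,Y\>.$$

The cubic form of a Lagrangian submanifold $M$ of $\tilde M^n(4c)$ is $C(X,Y,Z)=\<h(X,Y),JZ\>$, so that $nH=J\tr C$. The Gauss equation reads
\begin{equation}\label{gauss}
R(X,Y)Z=c(\<Y,Z\>X-\<X,Z\>Y)+[C_X,C_Y]Z.
\end{equation}
The Codazzi equation says that $\nabla C$ is totally symmetric. In particular, $\tr C$ is closed.

\subsection{Horizontal lifts and the light cone}
Let $(\,,)$ be the Hermitian form of index one on $\CC^{n+2}_1$, linear in the first argument, and let $D$ be the flat connection. Fix a vector $p\neq0$ with $(p,p)=-c$. To a Lagrangian immersion $L:M\to\tilde M^n(4c)$ we associate locally a map $y:M\to\CC^{n+2}_1$, using the standard light cone model of CR geometry.

If $c=\pm1$, let $\tilde L$ be a horizontal lift of $L$ to $\{z\in p^\perp:(z,z)=c\}$, which is $S^{2n+1}$ or $H_1^{2n+1}$ (see \cite{rec}), and put $y=\tilde L-cp$.

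For the flat case, take null vectors $e_0,e_\infty$ with $(e_0,e_\infty)=1$ and identify $\{e_0,e_\infty\}^\perp$ with $\CC^n$. For a Lagrangian immersion $\Lambda$ into $\CC^n$ put
\begin{equation}\label{hat}
\hat\Lambda=e_0+\Lambda+\big(iw-\tfrac12|\Lambda|^2\big)e_\infty,\qquad\text{where } dw=-\im(d\Lambda,\Lambda).
\end{equation}
If $c=0$, we take $e_\infty=p$ and $y=\hat L$. For a given $y$, a different choice of $e_0$ changes $L$ by a congruence.

In all three cases, Lagrangian immersions correspond locally to immersions $y$ with $(y,y)=(dy,y)=0$ and $(y,p)=1$. If we identify $X$ with $dy(X)$, then $(X,Y)=\<X,Y\>$ and
\begin{equation}\label{Dy}
D_XY=\nabla_XY+iC(X,Y)-\<X,Y\>(cy+p).
\end{equation}

More generally, call $\psi:M^n\to\CC^{n+2}_1\setminus\{0\}$ a \emph{null Legendre immersion} if $(\psi,\psi)=(d\psi,\psi)=0$ and $g^\psi=(d\psi,d\psi)$ is positive definite. Its cubic form is $C^\psi(X,Y,Z)=\im(XY\psi,Z\psi)$. Wherever $(\psi,p)\neq0$, the map $y=\psi/(\psi,p)$ defines a Lagrangian immersion into $\tilde M^n(4c)$, which we say is \emph{induced} by $\psi$. Writing $1/(\psi,p)=fe^{i\theta}$ and differentiating $y=fe^{i\theta}\psi$ twice, one finds
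\begin{equation}\label{change}
g=f^2g^\psi,\qquad C=f^2C^\psi+g\cdot d\theta .
\end{equation}

\subsection{Two product constructions}\label{S:products}
Let $\cV\subseteq\CC^{n+2}_1$ be a non-degenerate complex subspace. Lagrangian submanifolds of $\cV$ are always assumed to have a non-degenerate metric. The \emph{rank} of such a submanifold is the rank of its cubic form. Its Lagrangian angle $\vartheta$ is the argument of a constant complex volume form on its tangent spaces, and $d\vartheta=\tr C$. It is a \emph{cone} if the position vector $z$ is everywhere tangent; then $z$ lies in the kernel of the cubic form.

For $q>0$, we call the submanifold \emph{$q$-special} if $p\in\cV$, $(z,p)\neq0$ and
$$\vartheta+q\arg(z,p)\quad\text{is locally constant}.$$
This is the special Lagrangian equation for the volume form multiplied by $(z,p)^q$. By \emph{$0$-special} we mean minimal, with no condition on $p$.

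We shall use two kinds of null Legendre immersions. In both, factors of dimension zero are allowed.
\begin{itemize}
\item[(A)] Let $\CC^{n+2}_1=\cV_1\oplus\cdots\oplus\cV_t$ be an orthogonal decomposition and let $\cL_j$ be a Lagrangian cone in $\cV_j$. Then $\psi$ parametrizes a hypersurface of $\{z\in\cL_1\times\cdots\times\cL_t:(z,z)=0,\ z\neq0\}$ which is transversal to the rays.
\item[(B)] Let $\{e_0,e_\infty\}^\perp=\cV_1\oplus\cdots\oplus\cV_t$ be an orthogonal decomposition, for any null vectors with $(e_0,e_\infty)=1$, and let $\Lambda_j$ be Lagrangian in $\cV_j$. Then $\psi=\hat\Lambda$ with $\Lambda=\Lambda_1\times\cdots\times\Lambda_t$.
\end{itemize}
We refer to the $\cL_j$, respectively the $\Lambda_j$, as the \emph{factors} of $\psi$.

\section{The second fundamental form of ideal Lagrangian submanifolds}

\begin{lemma}\label{L:3.1}
Equality holds in \e{ineq} at $x$ if and only if there is an orthogonal decomposition $T_xM=\cD_1\oplus\cdots\oplus\cD_l$ with $\dim\cD_j=m_j$ such that
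\begin{equation}\label{form}
C=C_1+\cdots+C_l+P\cdot v,\qquad P=\sum_ja_j\,g|_{\cD_j},
\end{equation}
where $C_j$ is trace-free with support in $\cD_j$, and $v$ lies in the sum of the $\cD_j$ of dimension $m$. In this case $\tr C=(1+\kappa)v$.
\end{lemma}

\begin{proof}
At a point of equality, Theorem \ref{T:1.1} gives \e{form} with $v=\sum t_Ae_A$. The formula for $\tr C$ follows from $(m+2)a_1=1$.

Conversely, assume \e{form} and let $v_j$ be the $\cD_j$-component of $v$. The trace of $C(\cdot,\cdot)$ over $\cD_j$ is $w_j=a_j(m_jv+2v_j)$. By \e{gauss},
$$\tau(T_xM)-\sum_j\tau(\cD_j)-c\sum_{i<j}m_im_j=\sum_{i<j}\big(\<w_i,w_j\>-m_ia_i^2|v_j|^2-m_ja_j^2|v_i|^2\big).$$
The right side is a linear combination of the $|v_j|^2$ in which blocks of equal dimension have equal coefficients. So we may evaluate it for $v=v_1$. This gives $\frac12\kappa(1+\kappa)|v|^2$, which is the first term on the right of \e{ineq}.
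\end{proof}

\begin{lemma}\label{L:3.2}
If $M$ is ideal, then the $\cD_j$ can be chosen smoothly near every point of an open dense subset.
\end{lemma}

\begin{proof}
The pairs consisting of a cubic form on $\RR^n$ and a decomposition satisfying \e{form} form a real algebraic set. Its projection to the space of cubic forms has a semialgebraic section over the image, and this image is a finite union of smooth submanifolds on each of which the section is smooth (see \cite{bcr}). In a local orthonormal frame, $C$ is a smooth map into this union. The preimages of the submanifolds are finitely many locally closed sets covering the domain, so the union of their interiors is dense. On each interior, compose $C$ with the section.
\end{proof}

Our local statements concern an open dense subset of $\{H\neq0\}$. To prove them, it is enough to find a suitable open subset inside every non-empty open subset of $\{H\neq0\}$. We shall therefore shrink $M$ freely, and assume that the $\cD_j$ are smooth and that $v$ has no zeros.

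The next lemma contains what we need from the Codazzi equation. Traces of that equation are used in a similar way in \cite{cvv,source}.

\begin{lemma}\label{L:3.3}
Let $\cE=\cE_1\oplus\cE_2$ be an orthogonal sum of distributions of dimensions $d_1,d_2\geq1$ on a Lagrangian submanifold, with $C(\cE,\cE)\subseteq\cE$. Suppose that, on $\cE$,
$$C=K+g\cdot\xi,\qquad K=A+B,\qquad \tr A=q\xi,\qquad \tr B=0,$$
where $\xi$ is a section of $\cE$ with $\nabla\xi$ symmetric, $A$ and $B$ have support in $\cE_1$ and $\cE_2$ respectively, and $q>-d_1$ is a constant. Then there are a section $\eta$ of $\cE$ and a function $\mu$ such that
\begin{align}
&\nabla\xi=-K_\eta+\mu g\quad\text{on }\cE\times\cE,\label{hess}\\
&\<\nabla_UV,X\>=\<U,V\>\<\eta,X\>.\label{umb}
\end{align}
Here \e{umb} holds for $U,V\in\cE_2$ and $X$ in the support of $A$, and also for $U,V\in\cE_1$ and $X$ in the support of $B$.

If $\xi\in\cE_1$, one can take for $\eta$ the $\cE_1$-component of the mean curvature vector of $\cE_2$, and $\mu=-\<\xi,\eta\>$.
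\end{lemma}

\begin{proof}
Since $C(\cE,\cE)\subseteq\cE$, the restriction of $\nabla C$ to $\cE$ can be computed with the connection induced on $\cE$. In this proof $X,Y\in\cE_1$ and $U,V,W\in\cE_2$. Put
$$S=\nabla\xi,\qquad h_1(X,Y)=(\nabla_XY)^{\cE_2},\qquad h_2(U,V)=(\nabla_UV)^{\cE_1},$$
and let $\eta_1=\tr h_2/d_2$ and $\eta_2=\tr h_1/d_1$. A superscript $0$ denotes the trace-free part on $\cE_1$ or $\cE_2$.

The equation $(\nabla_WC)(U,V,X)=(\nabla_XC)(U,V,W)$ reads
$$\<h_2(W,B(U,V)),X\>+\<U,V\>S(W,X)=(\nabla_XB)(U,V,W)+\sum_{\mathrm{cyc}}\<U,V\>S(X,W).$$
The restriction of $\nabla_XB$ to $\cE_2$ is trace-free. Taking the trace in $U,V$ gives $d_2S(W,X)=(d_2+2)S(X,W)$, hence $S(\cE_1,\cE_2)=0$. Taking the trace in $V,W$ now shows:
\begin{equation}\label{orth}
\text{every }\<h_2(\cdot,\cdot),X\>\text{ is orthogonal, as a bilinear form on $\cE_2$, to every }B_U.
\end{equation}
The same holds for $h_2^0$, because $B_U$ is trace-free.

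Next, $(\nabla_VC)(X,Y,U)=(\nabla_YC)(X,U,V)$ reads
\begin{equation}\label{mixed}
-\<h_2(V,U),A(X,Y)\>+\<X,Y\>S(U,V)=-\<h_1(Y,X),B(U,V)\>+\<U,V\>S(X,Y).
\end{equation}
Its trace in $U,V$ gives $S=-A_{\eta_1}+\mu g$ on $\cE_1$, where $d_2\mu$ is the trace of $S$ on $\cE_2$. Its trace-free part in $U,V$, traced in $X,Y$, gives
$$-q\<h_2^0,\xi\>+d_1S^0=-d_1B_{\eta_2}\quad\text{on }\cE_2.$$
If $q=0$, then $S^0=-B_{\eta_2}$. If $\xi\in\cE_1$, which is automatic for $q\neq0$, then $S=-\<h_2,\xi\>$ on $\cE_2$. In that case $\mu=-\<\xi,\eta_1\>$ and $(q+d_1)S^0=-d_1B_{\eta_2}$, so $S^0=B_{\eta_2}=0$ by \e{orth}. Thus \e{hess} always holds with $\eta=\eta_1+\eta_2$.

Equation \e{mixed} now reduces to
$$\<h_2^0(V,U),A(X,Y)\>=\<h_1^0(Y,X),B(U,V)\>.$$
For fixed $X,Y$ the two sides are orthogonal by \e{orth}, so both vanish. This is \e{umb}. Finally, if $\xi\in\cE_1$, then $\eta_2$ lies in the kernel of $K$ and may be omitted.
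\end{proof}

\section{Existence in the case $s\geq2$}

In this section $M$ is ideal, $v$ has no zeros, and $S=\nabla v$. Recall that $S$ is symmetric.

\begin{lemma}\label{L:4.1}
Let $\cF$ be a sum of some of the $\cD_j$ with $j\geq2$, all having $a_j=a$, and suppose that $v\perp\cF$. Let $a\zeta\in\cF^\perp$ be the mean curvature vector of $\cF$. Then, for unit $U\in\cF$ and for $X\perp\cF$,
\begin{align}
&S=-C_\zeta+a(v\otimes\zeta+\zeta\otimes v),\qquad SU=-a\<v,\zeta\>U,\label{4.1}\\
&\<R(U,X)v,U\>=(c-a^2|v|^2)\<v,X\>+aC(v,v,X).\label{4.2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:3.3} with $\cE_1=\cF^\perp$, $\cE_2=\cF$ and $\xi=av$. Here $q=(1+\kappa)/a-n-2$, and $\kappa\geq a\dim\cF$ gives $q+d_1\geq1/a-2>0$. With $\eta=a\zeta$ and $\mu=-\<\xi,\eta\>$, equation \e{hess} is the first formula. The other two follow from it, from $C(X,U)=a\<v,X\>U$, and from \e{gauss}.
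\end{proof}

\begin{lemma}\label{L:4.2}
If the $m_j$ are not all equal, then at each point only one of the components $v_j$ is non-zero.
\end{lemma}

\begin{proof}
Suppose that $v_1$ and $v_2$ are both non-zero on an open set. Let $\cE$ be the sum of the blocks of dimension $m$. On $\cE$ we have $C=C'+a_1g\cdot v$, where $C'$ is the sum of the corresponding $C_j$. Lemma \ref{L:3.3}, with $\cE_1=\cD_1$ and $q=0$, shows that $S|_{\cE\times\cE}$ is block diagonal and has the same trace on all blocks.

Let $\cF$ be any block of dimension greater than $m$, so that $a<a_1$. Let $\zeta'=\sum\zeta_j$ be the $\cE$-component of the vector $\zeta$ of Lemma \ref{L:4.1}. By \e{4.1},
$$S=-C'_{\zeta'}-a_1\<v,\zeta'\>g-(a_1-a)(v\otimes\zeta'+\zeta'\otimes v)\quad\text{on }\cE\times\cE.$$
Hence $v_i\otimes\zeta_j+\zeta_i\otimes v_j=0$ for distinct blocks in $\cE$, and $t=\<v_j,\zeta_j\>$ is the same for all these blocks. Evaluation on $(v_1,v_2)$ gives $t(|v_1|^2+|v_2|^2)=0$, so $t=0$. Inserting $v_1$ then gives $\zeta_j=0$ for $j\neq1$, and inserting $v_2$ gives $\zeta_1=0$. Thus $S|_{\cE\times\cE}=0$ and, by \e{4.1}, $S\cF=0$. As $\cF$ was arbitrary, $v$ is parallel, and so $R(\cdot,\cdot)v=0$.

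By \e{4.2} we have $C(v,v)=\gamma v$, where
\begin{equation}\label{4.3}
c+a\gamma-a^2|v|^2=0.
\end{equation}
Hence $C_j(v_j,v_j)=\lambda v_j$ with $\lambda=\gamma-3a_1|v|^2$. The vector $X=v_1/|v_1|^2-v_2/|v_2|^2$ is orthogonal to $v$ and satisfies $C_vX=(\lambda+a_1|v|^2)X$. If $Y\in\cD_1$ is orthogonal to $v_1$ and $C_1(v_1,Y)=\nu Y$, then \e{gauss} gives
$$0=R(X,Y)v=(\nu-\lambda)C(X,Y)=\nu(\nu-\lambda)Y/|v_1|^2.$$
So the trace-free symmetric operator $C_1(v_1,\cdot)$ has the eigenvalue $\lambda$ and no eigenvalues other than $0$ and $\lambda$. Therefore $\lambda=0$, that is, $\gamma=3a_1|v|^2$.

Now $R(X,v)v=0$ gives $c+a_1\gamma-a_1^2|v|^2=0$. Together with \e{4.3}, this yields $\gamma=(a+a_1)|v|^2$. Hence $a=2a_1$, which contradicts $a<a_1$.
\end{proof}

From now on let $s\geq2$. Let $b_1<\cdots<b_s$ be the distinct values among $a_2,\ldots,a_l$, and let $\cF_\alpha$ be the sum of the $\cD_j$ with $j\geq2$ and $a_j=b_\alpha$. Its dimension $N_\alpha$ depends only on the partition.

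\begin{proposition}\label{P:4.1}
Let $M$ be a non-minimal ideal Lagrangian submanifold with $s\geq2$. Then $\dv JH=0$ and $s\leq m$. If $c\geq0$, then $s\leq m-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:4.2}, after shrinking and renumbering we have $v\in\cD_1$. Lemma \ref{L:4.1} gives a vector field $\zeta_\alpha$ for each $\cF_\alpha$. Let $U\in\cF_\beta$ with $\beta\neq\alpha$. Computing $S(v,U)$ and $S(U,U)$ from \e{4.1}, once for $\alpha$ and once for $\beta$, we find
$$(b_\alpha-b_\beta)|v|^2\<\zeta_\alpha,U\>=0,\qquad \<v,\zeta_\alpha\>=\<v,\zeta_\beta\>.$$
In particular $\zeta_\alpha\in\cD_1$. The trace of \e{4.1} is $\dv v=(2b_\alpha-1-\kappa)\<v,\zeta_\alpha\>$. As the $b_\alpha$ are distinct, it follows that $\<v,\zeta_\alpha\>=0$, $\dv v=0$ and $S\cF_\alpha=0$. So $\dv JH$ vanishes on a dense subset of $\{H\neq0\}$, and hence on all of $M$.

For a unit section $U$ of $\cF_\alpha$ we now have
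$$\<R(U,v)v,U\>=\<(\nabla_US)v-(\nabla_vS)U,U\>=-\<Sv,\nabla_UU\>.$$
Averaging over an orthonormal frame of $\cF_\alpha$ and using \e{4.2} gives the first of the equations
\begin{equation}\label{4.4}
\<Sv,\zeta_\alpha\>+C(v,v,v)+\frac{c|v|^2}{b_\alpha}=b_\alpha|v|^4,\qquad C_v\zeta_\alpha+Sv=b_\alpha|v|^2\zeta_\alpha .
\end{equation}
The second is \e{4.1} applied to $v$.

Fix a point, put $\ell=|v|$, and let $\pi$ be the orthogonal projection onto $\cD_1\cap v^\perp$. With $w=\ell^{-3}\pi Sv$, consider the operator
$$\mathsf M=\begin{pmatrix}\ell^{-2}\pi C_v&w&0\\ w^T&\ell^{-4}C(v,v,v)&c/\ell\\0&1/\ell&0\end{pmatrix}$$
on the $(m+1)$-dimensional space $(\cD_1\cap v^\perp)\oplus\RR^2$. By \e{4.4}, the vector $(\zeta_\alpha/\ell,\,1,\,1/(\ell b_\alpha))$ is an eigenvector with eigenvalue $b_\alpha$. Hence $s\leq m+1$ and $\sum b_\alpha\leq(m+1)/(m+2)<1$.

On the other hand, the trace of $C_v$ on $\cD_1$ is $\ell^2$ by \e{form}, so $\tr\mathsf M=1$. Thus the remaining $m+1-s$ eigenvalues have a positive sum, and therefore $s\leq m$.

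If $c=0$, then $\mathsf M$ is singular. If $c=1$, it is symmetric with a zero on the diagonal. In both cases it has an eigenvalue $\leq0$. So there are at least two remaining eigenvalues, and $s\leq m-1$.
\end{proof}

These bounds are sharp. The examples are rotating quadrics, a construction used by Joyce \cite{joyce} and Mironov \cite{mir}; only the choice of the weights is particular to our problem.

\begin{proposition}\label{P:4.2}
If $2\leq s\leq m-1$, or if $2\leq s\leq m$ and $c=-1$, then $\tilde M^n(4c)$ contains an ideal Lagrangian submanifold whose mean curvature has no zeros.
\end{proposition}

\begin{proof}
We work in $\RR^n$, $\RR^{n+1}$ or $\RR^{n+1}_1$ for $c=0$, $1$ or $-1$ respectively. Choose mutually orthogonal coordinate subspaces $W_\alpha$ of dimension $N_\alpha+1$, where $W_1$ contains the timelike axis if $c=-1$. There remain $m-s$ coordinates if $c=0$, and $m+1-s$ otherwise. Let $\mathsf D$ be a diagonal matrix which equals $b_\alpha$ on $W_\alpha$ and whose remaining entries have sum $1-\sum b_\alpha$. Then $\tr\mathsf D=1+\kappa$. If $c=1$, there are at least two remaining entries, and we choose one of them negative.

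Let $\mathcal Q$ be the set of points $x$ which have a non-zero component in each $W_\alpha$ and satisfy
$$\<\mathsf Dx,x\>=1\quad(c=0),\qquad\text{respectively}\qquad\<x,x\>=c,\ \ \<\mathsf Dx,x\>=0\quad(c=\pm1).$$
This set is non-empty. For $c=1$ this uses the negative entry. For $c=-1$, the second equation becomes $\<(\mathsf D-b_1)x,x\>=b_1$, which can be solved because $b_\alpha>b_1$ for $\alpha\geq2$. On $\mathcal Q$ the vector $\mathsf Dx$ is non-zero and spacelike, so $\mathcal Q$ is a manifold of dimension $n-1$.

The map $(t,x)\mapsto e^{it\mathsf D}x$ on $\RR\times\mathcal Q$ is a Lagrangian immersion if $c=0$, and the horizontal lift of one otherwise. Its metric is $\<\mathsf Dx,\mathsf Dx\>dt^2+g_{\mathcal Q}$. For $X,Y$ tangent to $\mathcal Q$, the only non-zero components of its cubic form are
$$C(\partial_t,X,Y)=\<\mathsf DX,Y\>,\qquad C(\partial_t,\partial_t,\partial_t)=\<\mathsf D^2x,\mathsf Dx\>.$$
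Hence $\tr C=(\tr\mathsf D)\,dt=(1+\kappa)\,dt$.

Put $v=\grad t$ and $\cF_\alpha=W_\alpha\cap x^\perp$. Split the $\cF_\alpha$ into blocks $\cD_2,\ldots,\cD_l$ of the required dimensions, and let $\cD_1$ be the orthogonal complement of their sum. Then $v\in\cD_1$, and $C-P\cdot v$ is trace-free with support in $\cD_1$. So Lemma \ref{L:3.1} applies.
\end{proof}

\section{Classification in the case $s=1$}

In this section the associated partition is $(m,r,\ldots,r)$, and $q=r-m\geq0$. Put $\xi=v/(r+2)$. If $q>0$, then $v\in\cD_1$, and $P\cdot v-g\cdot\xi$ has support in $\cD_1$ and trace $q\xi$. If $q=0$, this difference vanishes. Thus Lemma \ref{L:3.1} says that equality holds in \e{ineq} if and only if, for some vector $\xi$,
\begin{equation}\label{split}
C=K+g\cdot\xi,\qquad K=K_1+\cdots+K_l,\qquad\tr K_1=q\xi,\qquad\tr K_j=0\quad(j\geq2),
\end{equation}
where the sum is orthogonal and $K_j$ has rank at most $m_j$. For the ``if'' part, enlarge the supports to subspaces $\cD_j$ of dimension $m_j$.

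\subsection{Construction of ideal submanifolds}

\begin{proposition}\label{P:5.1}
Let $\psi$ be of type {\rm(A)} or {\rm(B)} with $l$ factors. Suppose that the first factor is $q$-special of rank at most $m$, and that the others are minimal of rank at most $r$. Then the induced Lagrangian immersion is ideal. Its mean curvature vanishes exactly at the critical points of $\arg(\psi,p)$.
\end{proposition}

\begin{proof}
We have $C^\psi=\sum C^j$, where $C^j$ is the pull-back of the cubic form of the $j$-th factor. We claim that, with respect to $g^\psi$, this sum is orthogonal, $C^j$ has rank at most $m_j$, and $\tr C^j=d\vartheta_j$, where $\vartheta_j$ is the Lagrangian angle of the factor.

For type (B) this is clear, since $g^\psi$ and $C^\psi$ are the metric and the cubic form of $\Lambda$. For type (A), the tangent space of the product cone is Lorentzian, and the null vector $\psi$ lies in the kernel of the cubic form of each factor. So the supports of these forms lie in $\psi^\perp$, and they project to mutually orthogonal subspaces of $\psi^\perp/\RR\psi\cong TM$. For the same reason, their traces can be computed on $TM$. This proves the claim.

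With $\theta=-\arg(\psi,p)$ we have $d\vartheta_1=q\,d\theta$ and $d\vartheta_j=0$ for $j\geq2$. So \e{change} gives \e{split} with $K_j=f^2C^j$ and $\xi=\grad\theta$.
\end{proof}

\subsection{The cone associated with an ideal submanifold}\label{S:cone}
Now let $M$ be ideal, with $\xi$ nowhere zero. After shrinking, the supports $\cR_j\subseteq\cD_j$ of the $K_j$ are smooth distributions, and $\xi=\grad\theta$ for a function $\theta$.

Apply Lemma \ref{L:3.3} to $TM=\cE_1\oplus\cE_2$, where $\cE_1=\cD_1$ if $q=0$ and $\cE_1=\cR_1$ if $q>0$. We obtain $\eta$ and $\mu$ satisfying \e{hess}, and
\begin{equation}\label{qpos}
\xi,\eta\in\cR_1,\qquad\mu=-\<\xi,\eta\>\qquad\text{if }q>0.
\end{equation}
The trace of \e{hess} over $\cE_2$ determines $\mu$, so \e{hess} determines $\eta$ modulo the kernel of $K$. Applying the lemma also to $\cR_j\oplus\cR_j^\perp$, for each $\cR_j\neq0$, we therefore get
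\begin{equation}\label{umb2}
\<\nabla_UV,X\>=\<U,V\>\<\eta,X\>\qquad(X\in\cR_j,\ \ U,V\in\cR_j^\perp),
\end{equation}
with the same $\eta$ for all $j$. In particular, each $\cR_j^\perp$ is integrable.

With $y$ as in Section 2, define
\begin{align*}
&\psi=e^{-i\theta}y,&&F(X)=d\psi(X)=e^{-i\theta}X-i\<\xi,X\>\psi,\\
&G(X)=F(X)+\<\eta,X\>\psi,&&N=e^{-i\theta}(i\xi-cy-p)-i\mu\psi+F(\eta).
\end{align*}
Then
$$(G(X),G(Y))=\<X,Y\>,\qquad(G(X),\psi)=(G(X),N)=(\psi,\psi)=0,\qquad(N,\psi)=-1.$$
So the Hermitian form is real and Lorentzian on the real vector bundle $\Pi=G(TM)\oplus\RR\psi\oplus\RR N$, and $\CC^{n+2}_1=\Pi\oplus i\Pi$. Moreover,
\begin{equation}\label{withp}
(\psi,p)=e^{-i\theta},\quad(G(X),p)=e^{-i\theta}(\<\eta,X\>-i\<\xi,X\>),\quad(N,p)=-ie^{-i\theta}(\mu+\<\xi,\eta\>).
\end{equation}
From \e{Dy} and \e{split} we get
$$D_XF(Y)=F(\nabla_XY)+e^{-i\theta}\big(iK(X,Y)+\<X,Y\>(i\xi-cy-p)\big)-\big(i\<\nabla_X\xi,Y\>+\<\xi,X\>\<\xi,Y\>\big)\psi .$$
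By \e{hess}, this becomes
\begin{equation}\label{DF}
\begin{aligned}
D_XF(Y)={}&F(\nabla_XY-\<X,Y\>\eta)+\<X,Y\>N\\
&-\big(K(\xi,X,Y)+\<\xi,X\>\<\xi,Y\>\big)\psi+iG(K(X,Y)).
\end{aligned}
\end{equation}

For sections $\phi$ of $\Pi$ write $D_X\phi=\nabla_X\phi+i\beta_X\phi$, with $\nabla_X\phi,\beta_X\phi\in\Pi$. Then $\nabla$ is a metric connection on $\Pi$ and $\beta_X$ is symmetric. Since $D$ is flat,
\begin{equation}\label{flat}
d^\nabla\beta=0,\qquad R^\Pi(X,Y)=[\beta_X,\beta_Y].
\end{equation}
The first equation has the following consequence. If $\phi,\chi$ are sections with $(\beta_X\phi,\chi)=0$ for all $X$, then
\begin{equation}\label{star}
(\beta_Y\nabla_X\phi,\chi)+(\beta_Y\phi,\nabla_X\chi)\quad\text{is symmetric in }X,Y.
\end{equation}
Define $Q:TM\to TM$ by $\<QX,Y\>=(\nabla_XN,G(Y))$.

\begin{lemma}\label{L:5.1}
We have $\beta_X\psi=\beta_XN=0$ and $\beta_XG(Y)=G(K(X,Y))$. Moreover, $K(QX,Y,Z)$ is totally symmetric.
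\end{lemma}

\begin{proof}
The formulas for $\beta_X\psi$ and $\beta_XG(Y)$ follow from $d\psi=F$ and \e{DF}. By the symmetry of $\beta_X$, we then have $\beta_XN=\alpha(X)\psi$ for a one-form $\alpha$. Apply \e{star} to $\phi=N$ and $\chi=G(Z)$. Since $(\psi,\nabla_XG(Z))=-\<X,Z\>$, the expression
$$K(QX,Y,Z)+\alpha(X)\<Y,Z\>$$
is symmetric in $X,Y$. It remains to show that $\alpha=0$.

By this symmetry, the expression vanishes when $X$ lies in one of $\cE_1,\cE_2$ and $Y,Z$ lie in the other. Taking traces in $Y,Z$ gives $\alpha=0$ on $\cE_1$, and
$$q\<\xi,QU\>+d_1\alpha(U)=0\qquad(U\in\cE_2).$$
This settles the case $q=0$.

If $q>0$, then $(N,p)=0$ by \e{qpos} and \e{withp}. Up to real multiples of $\psi$ and $N$, we have $D_XN=G(QX)+i\alpha(X)\psi$. The imaginary part of $e^{i\theta}(D_XN,p)=0$ therefore gives $\alpha(X)=\<\xi,QX\>$. Hence $(q+d_1)\alpha(U)=0$.
\end{proof}

By Lemma \ref{L:5.1}, the differential of
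$$\cL(x,t,u)=t\psi(x)+uN(x)$$
takes values in $\Pi_x$, and it is onto $\Pi_x$ near $t=1$, $u=0$. So $\cL$ is a Lagrangian cone with tangent spaces $\Pi_x$. Its null vectors near $u=0$ are the multiples of $\psi$.

\subsection{Proof that the cone splits}\label{S:split}
The argument is in the spirit of Moore's lemma on product immersions \cite{moore}. Put $\hR_j=G(\cR_j)$. By Lemma \ref{L:5.1} we have $\beta=\sum\beta^j$, where $\beta^j_X$ corresponds to $K_j(X,\cdot)$, has image in $\hR_j$, and vanishes on $\hR_j^\perp$.

Let $\sigma_x$ be the conjugation of $\CC^{n+2}_1$ with fixed set $\Pi_x$. Extend $\beta_X$ complex linearly. Differentiating $\sigma\phi=\phi$ for sections $\phi$ of $\Pi$ gives
\begin{equation}\label{Dsigma}
D_X\sigma=2i\beta_X\sigma.
\end{equation}

\begin{lemma}\label{L:5.2}
After shrinking $M$, the complex subspaces $\cW_j=\operatorname{span}_{\CC}\bigcup_{x\in M}\hR_j(x)$ are mutually orthogonal and invariant under every $\sigma_x$. If $q>0$, then $p\perp\cW_j$ for $j\geq2$.
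\end{lemma}

\begin{proof}
Let $X$ be a section of $\cR_j$ and $U,V$ sections of $\cR_j^\perp$. As $K(U,X)=0$, the vector $D_UG(X)$ lies in $\Pi$. The orthogonal complement of $\hR_j$ in $\Pi$ is spanned by $\psi$, $N$ and the vectors $F(V)$. Now $G(X)$ is orthogonal to $D_U\psi=F(U)$, and to $D_UF(V)$ by \e{umb2} and \e{DF}. It is also orthogonal to $D_UN$. Indeed, $K(QU,Y,Z)=K(QY,U,Z)=0$ for $Y,Z\in\cR_j$, so that $QU\perp\cR_j$. It follows that $D_UG(X)\in\hR_j$. Thus $\hR_j$ is constant along the leaves of $\cR_j^\perp$.

Choose submersions $x^j$ whose fibres are these leaves. Since the $\cR_j$ are independent, the $x^j$ are part of a coordinate system, and we take $M$ to be a coordinate box. Let $i\neq j$ and $x,x'\in M$. There is a point $x''$ which shares its $x^i$-coordinates with $x$ and its $x^j$-coordinates with $x'$. Then $\hR_i(x)=\hR_i(x'')$ is orthogonal to $\hR_j(x'')=\hR_j(x')$. Hence $\cW_i\perp\cW_j$.

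Fix $w\in\hR_j(x')$. At every point, $w$ and hence $\sigma w$ are orthogonal to $\hR_i$ for $i\neq j$. By \e{Dsigma}, the derivatives of $\sigma w$ lie in $\cW_j$. Since $\sigma_{x'}w=w$, we get $\sigma_xw\in\cW_j$ for all $x$. The last statement follows from \e{qpos} and \e{withp}.
\end{proof}

\begin{lemma}\label{L:5.3}
Let $\cV_2,\ldots,\cV_t$ be mutually orthogonal complex subspaces, invariant under every $\sigma_x$, such that each $\cW_j$ with $j\geq2$ lies in one of them. Suppose that their sum $\cV$ is orthogonal to $\cW_1$, and also to $p$ if $q>0$.

Then, after shrinking, $M$ is induced by an immersion of type {\rm(A)} or {\rm(B)} with $t$ factors. Up to the factor $f^2$ in \e{change}, the cubic form of the first factor is $K_1$, and that of the $i$-th factor is the sum of the $K_j$ with $\cW_j\subseteq\cV_i$. The first factor is $q$-special and the others are minimal. The first factor has dimension $n+2-\dim\cV$ for type {\rm(A)} and $n+1-\dim\cV$ for type {\rm(B)}.
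\end{lemma}

\begin{proof}
Suppose first that $\cV$ is non-degenerate, and put $\cV_1=\cV^\perp$. Every $\cV_i$ is $\sigma$-invariant, so $\Pi=\bigoplus(\Pi\cap\cV_i)$. The projection of $\cL$ to $\cV_i$ therefore has constant rank $\dim_\CC\cV_i$, and its image is locally a Lagrangian cone $\cL_i$. By dimension, $\cL$ is open in the product of the $\cL_i$. So $\psi$ is of type (A), and the second fundamental form of $\cL_i$ is the restriction of $\beta$ to $\Pi\cap\cV_i$.

Suppose next that $\cV$ is degenerate. Its radical is then a $\sigma$-invariant null line $\CC e_\infty$. This line is orthogonal to all $\hR_j$, so $\sigma e_\infty$ is constant by \e{Dsigma}. We may thus assume that $e_\infty\in\Pi_x$ for all $x$. The real function $(\psi,e_\infty)$ vanishes only where $y$ is a multiple of $e_\infty$. This happens at isolated points, which we discard.

If $q>0$, then $p\perp e_\infty$. Also $p\notin\CC e_\infty$, because $\arg(\psi,p)=-\theta$ is not constant. So $p$ is spacelike, and we choose $e_0\perp p$. If $q=0$, any $e_0$ will do.

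Now $\psi/(\psi,e_\infty)=\hat\Lambda$ for a Lagrangian immersion $\Lambda$ into $\CC^n\cong e_\infty^\perp/\CC e_\infty$. Its tangent spaces are the fixed sets of the conjugations induced by the $\sigma_x$. These conjugations preserve the images of $\cV_2,\ldots,\cV_t$ and the orthogonal complement of their sum, which contains $p$ if $q>0$. As before, $\Lambda$ is locally a product, and we have type (B). For $X\in\cR_j$, the relation $G(X)\perp e_\infty$ gives $d\hat\Lambda(X)=G(X)/(\psi,e_\infty)$. So $\cR_j$ is tangent to the factor indicated in the statement.

In both cases, the differential of the Lagrangian angle of a factor is the sum of the traces of the corresponding $K_j$. This is $q\,d\theta=-q\,d\arg(\psi,p)$ for the first factor and zero for the others.
\end{proof}

Taking $\cV_j=\cW_j$ for $j=2,\ldots,l$, we obtain the converse of Proposition \ref{P:5.1}.

\begin{proposition}\label{P:5.2}
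If $M$ is ideal, then every point of an open dense subset of $\{H\neq0\}$ has a neighborhood which is obtained as in Proposition \ref{P:5.1}.
\end{proposition}

\subsection{The dimension of the first factor}
The rank of a cone is less than its dimension. So the rank condition on the first factor is void if that factor has dimension at most $m+1$ for type (A), or at most $m$ for type (B). We show that this can often be arranged.

\begin{proposition}\label{P:5.3}
Let $q>0$, and suppose that $m\leq3$ or that $K_2,\ldots,K_l$ all have rank $r$. Then, after shrinking, $M$ is induced by an immersion with two factors such that, for some $1\leq\rho\leq m$:
\begin{itemize}
\item the first factor is $q$-special, of dimension $\rho+1$ for type {\rm(A)} and $\rho$ for type {\rm(B)};
\item the cubic form of the second factor is an orthogonal sum of $l$ trace-free forms of ranks at most $m-\rho,r,\ldots,r$.
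\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:5.3} with $t=2$ to a suitable subspace $\cV$ of dimension $n+1-\rho$.

If $K_2,\ldots,K_l$ have rank $r$, take $\cV=\cW_2+\cdots+\cW_l$. It contains $\hR_2+\cdots+\hR_l$, which has dimension $n-m$ and is orthogonal to $\psi$. It also contains $D_UG(U)$ for a unit section $U$ of $\cR_2$, and $(D_UG(U),\psi)=-1$. Hence $\rho\leq m$. Since $\cV^\perp$ contains the independent vectors $p$ and $G(\xi)$, we have $\rho\geq1$.

Now let $m\leq3$, and put $\rho=\dim\cR_1$ and $\Gamma=G(\cR_1^\perp)\oplus\RR N$. This bundle is orthogonal to $\hR_1$, and to $p$ by \e{qpos} and \e{withp}. It is invariant under all $\beta_X$. For a section $\phi$ of $\Gamma$, write
$$\nabla_X\phi\equiv G(TX)+b(X)\psi\pmod\Gamma,\qquad TX\in\cR_1.$$
From $(D_X\phi,p)=0$ we get $TX\perp\xi$ and $b(X)=-\<\eta,TX\>$. Apply \e{star} to $\phi$ and $\chi=G(Z)$ with $Z\in\cR_1$. The second term vanishes, because $\beta_Y\phi\in\cW_2+\cdots+\cW_l$ and $\nabla_X\chi\in\cW_1$. So $K_1(TX,Y,Z)$ is a cubic form. It is trace-free, since $TX\perp\xi$. Its kernel is $\ker T$, so its rank is at most $\rho-1$.

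\smallskip
\emph{Case} (a): $T=0$ for all $\phi$. Then $\cV=\Gamma\oplus i\Gamma$ is a constant subspace, and it satisfies the hypotheses of Lemma \ref{L:5.3}. A non-zero trace-free cubic form has rank at least $2$, so we are always in this case when $\rho\leq2$.

\smallskip
\emph{Case} (b): $T\neq0$ for some $\phi$. After shrinking, $T$ has no zeros. Then $m=\rho=3$, the map $T$ sends $\cR_1$ onto $\cR_1\cap\xi^\perp$, and $TX_0=0$ for some non-zero $X_0\in\cR_1$. By symmetry, $K_1(X_0,TX,\cdot)=0$ for all $X$. So $K_1(X_0,\cdot,\cdot)$ is a non-zero multiple of $\xi\otimes\xi$. Its trace is $q\<\xi,X_0\>$, which is therefore non-zero. With $\lambda=q/|\xi|^2$, the form
$$K'=K_1-\lambda\xi^3$$
is trace-free and has $X_0$ in its kernel. It is non-zero because $\rho=3$. Hence $K'=u^3+\bar u^3$, where $u$ is an isotropic vector field in the complexification of the plane $\cR_1\cap X_0^\perp$.

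We claim that $\<u,\xi\>=0$. Suppose that $\<u,\xi\>\neq0$ on an open set. Identify $\cR_1$ with $\hR_1$, complexify $\Pi$ abstractly, and extend everything complex multilinearly. For clarity, write $u^\flat$ and $\xi^\flat$ for the one-forms on $M$ dual to $u$ and $\xi$. As a one-form with values in the symmetric square of $\Pi$,
$$\beta^1=\lambda\xi^\flat\otimes\xi^2+u^\flat\otimes u^2+\bar u^\flat\otimes\bar u^2.$$
For $j\geq2$, the form $d^\nabla\beta^j$ takes values in the symmetric square of $\hR_1^\perp$, because $\cW_j\perp\cW_1$.

The vectors $u,\bar u,\xi$ are independent, since $\<\xi,X_0\>\neq0$. Write $\nabla u=\omega_1u+\omega_2\bar u+\omega_3\xi+\omega_4$, with $\omega_4$ taking values in $\hR_1^\perp$, and let $\omega_5$ be the coefficient of $u$ in $\nabla\xi$. The components of $d^\nabla\beta=0$ along $u^2$, $u\bar u$, $u\xi$ and $u\,\hR_1^\perp$ are
$$du^\flat=2u^\flat\wedge\omega_1,\quad u^\flat\wedge\omega_2+\bar u^\flat\wedge\bar\omega_2=0,\quad u^\flat\wedge\omega_3+\lambda\xi^\flat\wedge\omega_5=0,\quad u^\flat\wedge\omega_4=0.$$
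By Cartan's lemma, $\omega_2\in\operatorname{span}\{u^\flat,\bar u^\flat\}$ and $\omega_3\in\operatorname{span}\{u^\flat,\xi^\flat\}$. Differentiating $\<u,u\>=0$ gives $\<u,\bar u\>\omega_2+\<u,\xi\>\omega_3=0$. So $\omega_2$ and $\omega_3$ are multiples of $u^\flat$, as is $\omega_4$.

Modulo $u^\flat$ we thus have $\nabla u\equiv\omega_1u$ and $du^\flat\equiv0$, whence $R^\Pi u\equiv d\omega_1\,u$. Since $u^\flat$ vanishes on $X_0$ and on $u$, the vector $R^\Pi(X_0,u)u$ is a multiple of $u$. But by \e{flat} it equals
$$[\beta_{X_0},\beta_u]u=\lambda\<\xi,X_0\>\<u,\bar u\>\<\xi,\bar u\>\big(\<u,\bar u\>\xi-\<u,\xi\>\bar u\big),$$
which has a non-zero coefficient of $\xi$. This contradiction proves the claim.

Thus $K=\lambda\xi^3+K'+K_2+\cdots+K_l$ is an orthogonal sum as in \e{split}, with one more trace-free term. For $q>0$, Sections \ref{S:cone} and \ref{S:split} use neither the number of terms nor the bounds on their ranks. So we can apply case (a) to this new decomposition, for which $\rho=1$. The additional term $K'$ has rank $2=m-\rho$, as required.
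\end{proof}

\section{Main theorems}

Propositions \ref{P:5.1} and \ref{P:5.2} give the classification. The terms used in it are defined in Section~2. For $l=2$ and $m\geq2$, it describes the equality case of
$$\delta(m,n-m)\leq\frac{n^2(n-m)}{4(n-m+1)}H^2+m(n-m)c,\qquad 2\leq m\leq\frac n2 .$$

\begin{theorem}\label{T:6.1}
Let the associated partition be $(m,r,\ldots,r)$, with $l$ parts and $m\leq r$, and let $L:M\to\tilde M^n(4c)$ be an ideal Lagrangian immersion. Near every point of an open dense subset of $\{H\neq0\}$, the immersion $L$ is induced by a null Legendre immersion $\psi$ of type {\rm(A)} or {\rm(B)} with $l$ factors, such that
\begin{itemize}
\item[(i)] the first factor is $(r-m)$-special and has rank at most $m$;
\item[(ii)] the other factors are minimal and have rank at most $r$.
\end{itemize}
Conversely, every such $\psi$ induces an ideal Lagrangian immersion. It is minimal only if $\arg(\psi,p)$ is locally constant.
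\end{theorem}

\begin{example}
If $m=r$, all factors are minimal and $p$ is unrelated to the decomposition. Let $\Psi=(\Psi_0,\ldots,\Psi_m)$ and $\Phi=(\Phi_0,\ldots,\Phi_m)$ be any minimal Legendre immersions into $H_1^{2m+1}$ and $S^{2m+1}$, where $\Psi_0$ is the timelike coordinate. Then $\psi=(\Psi,\Phi)$ is of type (A). Choosing $p$ so that $(\psi,p)=\Psi_0+\Phi_0$, we see that
$$L=\frac{(\Psi_1,\ldots,\Psi_m,\Phi_1,\ldots,\Phi_m)}{\Psi_0+\Phi_0}$$
is $\delta(m,m)$-ideal in $\CC^{2m}$. In general $JH$ has non-zero components along both factors. By Lemma \ref{L:4.2}, this can happen only when all parts are equal.
\end{example}

\begin{theorem}\label{T:6.2}
In the situation of Theorem \ref{T:6.1}, let $m<r$. If $m\geq4$, assume in addition that the forms $C_2,\ldots,C_l$ in \e{form} have rank $r$. Near every point of an open dense subset of $\{H\neq0\}$, the immersion is congruent to one of the following, for some $1\leq\rho\leq m$.

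\smallskip
{\rm(a)} The immersion $L$ if $c=0$, or its horizontal lift if $c=\pm1$, is
$$(x,u)\mapsto\big(z_0(x)\Phi(u),\,z'(x)\big).$$
Here $z=(z_0,z')$ is a Lagrangian immersion into $\CC^\rho$, respectively the horizontal lift of one into $\tilde M^\rho(4c)$, with $z_0\neq0$ and with mean curvature vector $H^z$ given by
$$\rho H^z=(r-m+\rho+2)\,J\grad(\arg z_0).$$
The map $\Phi$ is a minimal Legendre immersion into $S^{2(n-\rho)+1}$, or into $H_1^{2(n-\rho)+1}$ if $c=-1$ and $z_0$ is the timelike coordinate.

\smallskip
{\rm(b)} We have $c=-1$ and, in $\CC^{n+1}_1=\operatorname{span}\{e_0,e_\infty\}\oplus\CC^{n-1}$,
$$\tilde L(x,u)=\frac1{z_1}\Big(e_0+(z_2,\ldots,z_\rho,\Phi)+\big(iw-\tfrac12|z|^2-\tfrac12|\Phi|^2\big)e_\infty\Big).$$
Here $z(x)$ is a Lagrangian immersion into $\CC^\rho$ with $z_1\neq0$ and $\rho H^z=(m-r)J\grad(\arg z_1)$, the map $\Phi(u)$ is a minimal Lagrangian immersion into $\CC^{n-\rho}$, and $dw=-\im(dz,z)-\im(d\Phi,\Phi)$.

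\smallskip
In both cases the cubic form of $\Phi$ is at each point an orthogonal sum of $l$ trace-free forms of ranks at most $m-\rho,r,\ldots,r$. Conversely, all these immersions are ideal, for any $m\leq r$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P:5.3}. For type (B), $p$ is a unit vector in the ambient space $\CC^\rho$ of the first factor $z$, so $c=-1$. With $z_1=(z,p)$, the formula $\tilde L=\hat\Lambda/z_1-p$ gives (b).

For type (A), write $\psi=(\psi',\psi'')\in\cV_1\oplus\cV_2$. We have $\psi'\neq0$ since $p\in\cV_1$. After shrinking, also $\psi''\neq0$, since $\psi$ and its first derivatives span $n+1>\dim\cV_1$ dimensions. One of $\cV_1,\cV_2$ is positive definite, so $\psi'$ and $\psi''$ are not null. Dividing by a positive function, we may assume that
$$\psi=(\Psi,\Phi),\qquad(\Phi,\Phi)=-(\Psi,\Psi)=\varepsilon=\pm1.$$
If $\varepsilon=-1$, then $\cV_1$ is positive definite and $c=-1$. The maps $\Psi$ and $\Phi$ take values in the links of the two cones, which have dimensions $\rho$ and $n-\rho$. So $M$ is locally the product of these links, and
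$$y=(z_0\Psi,z_0\Phi),\qquad z_0=1/(\Psi,p).$$
The map $(\Psi,1)$ is a null Legendre immersion into $\cV_1\oplus\CC\cong\CC_1^{\rho+2}$, where the last axis has sign $\varepsilon$. Let $z=(z_0,z')$ be the immersion, or horizontal lift, which it induces; if $c=0$, we choose $e_0\in\cV_1$. Then $L$ has the form (a). By \e{change},
$$\tr C^z=\tr C^\Psi+(\rho+2)\,d\arg z_0.$$
So the equation for $H^z$ says exactly that the cone over $\Psi$ is $(r-m)$-special.

Conversely, these steps can be reversed. Each immersion in (a) or (b) is thus induced by some $\psi$ for which $C^\psi$ is the orthogonal sum of the cubic form of $\Phi$ and a form of rank at most $\rho$ with trace $-(r-m)\,d\arg(\psi,p)$. Combine this form with the first summand of the cubic form of $\Phi$. Then \e{change} gives \e{split} with the required ranks.
\end{proof}

\begin{remark}
For $l=2$ and $\rho=m$, the only condition on $\Phi$ is minimality. For $\delta(2,n-2)$ with $n\geq5$, Theorem \ref{T:6.2} recovers the classification in \cite{source}: the families with $\rho=1$ and $\rho=2$ are those found in Sections 4 and 5 of that paper. For $m=1$ it recovers the ideal submanifolds of \cite{cdv,cvv}. For $\delta(3,n-3)$ with $n\geq7$, it gives a list of the same kind with no additional hypothesis.
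\end{remark}

\begin{theorem}\label{T:6.3}
Let $(n_1,\ldots,n_k)\in\mathcal S(n)$. A non-minimal $\delta(n_1,\ldots,n_k)$-ideal Lagrangian submanifold of $\tilde M^n(4c)$ exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n_1+\cdots+n_k=n-1$ and $n_1=\cdots=n_k$;
\item[(b)] $n_1+\cdots+n_k=n$, and the number of distinct values among $n_2,\ldots,n_k$ is at most $n_1-1$ if $c\geq0$, and at most $n_1$ if $c<0$.
\end{itemize}
If $n_2,\ldots,n_k$ are not all equal, then every such submanifold is Hamiltonian stationary, that is, $\dv JH=0$.
\end{theorem}

\begin{proof}
For $s\geq2$, existence is decided by Propositions \ref{P:4.1} and \ref{P:4.2}, and the former also gives the last statement.

For $s=1$, take $\rho=1$ and a totally geodesic $\Phi$ in Theorem \ref{T:6.2}(a). The equation for $H^z$ is then a second order ordinary differential equation for a unit speed curve. It has a local solution for any initial point with $z_0\neq0$ and any initial direction. Choosing these so that $d\arg z_0\neq0$ gives a non-minimal ideal immersion.

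So examples exist exactly when $s=1$, or $s<m$, or $s=m$ and $c<0$. If $\sum n_j<n$, then $m=1$ and this condition means $s=1$, which is (a). If $\sum n_j=n$, then $m=n_1\geq2$ and the condition is (b).
\end{proof}

\begin{remark}
As in \cite{source}, the classification is local and takes minimal Lagrangian submanifolds of bounded rank as given. Two questions remain open here. For $s\geq2$ we have determined when non-minimal ideal submanifolds exist, but we have not classified them. For $m\geq4$ we do not know whether Theorem \ref{T:6.2} holds without its rank assumption; Theorem \ref{T:6.1} needs no such assumption.
\end{remark}

\end{document}
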